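# Quasi-Balanced Contact Interactions of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the contact interactions whose power is quasi-balanced, a problem raised by dell'Isola and Seppecher [1]. Besides quasi-balance we assume only linearity in the velocity and locality. We prove that every such interaction is that of an $N$-th gradient continuum with bounded stress tensors, for some finite $N$, and that its power is a flux with continuous coefficients. We deduce the representation of all face, edge and vertex densities, and we remove the $C^1$ hypothesis from the main theorems of [1]. We then show, with no bound on $N$, that the Cauchy postulate holds if and only if edge forces vanish, and that second gradient theory holds if and only if edge double forces vanish. Finally we determine all media without vertex forces. Some of them are of third gradient.

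## 1. Introduction

A theory of continua can start from the stresses and deduce the contact actions by integration by parts, as Germain [2] did for second gradient media. It can also start, with Cauchy, from the contact actions and deduce the existence of stresses from a balance law. Only the second route can tell whether the known theories exhaust the possible ones.

Noll [3] derived the Cauchy postulate from the balance of forces when the contact actions are bounded surface forces. Noll and Virga [4] studied forces on edges. Dell'Isola and Seppecher [1] then required the contact power, in each smooth velocity field, to be bounded by a multiple of the volume. They considered surface forces, surface double forces and edge forces, and represented them by two stress tensors, assuming that the last two densities are $C^1$ functions of position. They left open the influence of double forces on edges, the influence of forces at vertices, and the general classification of quasi-balanced interactions.

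The contact actions generated by smooth stresses of any order were computed in [5]. The tetrahedron argument was extended in [6] to continua whose grade is fixed in advance, under regularity hypotheses on the densities. It gives in particular the tensor representing the actions of highest order; see also the review [7]. For simple continua, continuity was removed from Cauchy's theorem by Gurtin and Martins [8] and Šilhavý [9]. Degiovanni, Marzocchi and Musesti [10], [11] represent higher order powers by tensor measures, taking as axioms additivity in the subbody and an estimate of prescribed order in the velocity. Recently Rodriguez and dell'Isola [12] have asked for the true scope of Noll's theorem in higher gradient continua, that is, for the form of the surface forces when edge and vertex interactions are excluded.

In this paper we answer the questions of [1] and [12]. The starting point is that locality and quasi-balance together force additivity. An argument of Peetre [13] can then replace the tetrahedron. In Section 3 we assume no densities, no continuity, no additivity and no bound on the order, and we show that:

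(i) quasi-balanced contact interactions correspond one-to-one to finite families of bounded stress tensors satisfying one equilibrium equation (Theorem 1);

(ii) their power is always a flux with continuous coefficients (Theorem 2). This justifies, for powers linear in the velocity, the flux hypothesis of Dunn and Serrin [14].

In Section 4 we add the continuity hypothesis of [1], but not its $C^1$ hypothesis. We identify every density (Theorem 3) and prove a Cauchy theorem with $N$ continuous stress tensors (Theorem 4). In Section 5 we show that:

(iii) the surface force depends only on the normal if and only if edge forces vanish (Theorem 5);

(iv) the double force depends only on the normal if and only if edge double forces vanish, and if and only if $N\le 2$ (Theorem 6). The formulas of [1] then hold without the $C^1$ hypothesis (Theorem 7);

(v) vertex forces vanish if and only if $N\le3$ and the third order part of the power has the form $v\cdot\nabla\Delta U$ (Theorem 8).

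## 2. Hypotheses and Notations

The body is a bounded open set $\Omega\subset\mathbb R^3$. Since power is linear in the velocity, we treat one Cartesian component at a time. Thus $U\in C^\infty(\mathbb R^3)$ is scalar, and in the vector case each tensor below has one more index. We use multi-index notation. A *box* is a compact rectangular parallelepiped with sides parallel to the axes.

DEFINITION 1. *Admissible domains: A compact set $V\subset\Omega$, equal to the closure of its interior, is admissible if $\partial V$ is the disjoint union of finitely many faces, edges and vertices, called its strata. Faces and edges are $C^\infty$ surfaces and curves, smooth up to their boundaries, which are unions of lower strata. Near a point of a face, $V$ is diffeomorphic to a half-space, and near a point of an edge, to a non-degenerate dihedron.*

We admit the empty set and disconnected domains. An interaction given on connected domains is extended by summing over components.

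Fix a coordinate $x_i$. Call a level *regular* for $V$ if it is neither a critical value of $x_i$ on the closure of a face or an edge, nor its value at a vertex. By Sard's theorem almost every level is regular. If $a<b$ are regular, then by transversality $V[a,b]:=V\cap\{a\le x_i\le b\}$ is admissible.

DEFINITION 2. *Contact interaction: A contact interaction assigns to each admissible $V$ a linear form $P_V$ on $C^\infty(\mathbb R^3)$, in such a way that*

(i) *$P_V(U)=0$ if $U$ vanishes in a neighbourhood of $\partial V$;*

(ii) *if $O$ is open and $V\cap O=V'\cap O$, then $P_V(U)=P_{V'}(U)$ for all $U\in C_c^\infty(O)$.*

DEFINITION 3. *Quasi-balance* [1]*: The interaction is quasi-balanced if for every $U$ there is a constant $K_U$ such that*

$$|P_V(U)|\le K_U|V|\qquad\text{for all admissible }V.\tag{1}$$

Section 3 uses nothing else. The remaining definitions serve in Sections 4 and 5.

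DEFINITION 4. *Shapes* [1]*: The shape $f=[V,y]$ of $V$ at $y\in\partial V$ is the germ at the origin of $V-y$. Its codimension $c$ is $1$, $2$ or $3$ according as $y$ lies on a face, on an edge or at a vertex. We write $\lambda f$ for the image of $f$ under the dilation of ratio $\lambda>0$.*

By cutting and translating, every shape can be realized at every point of $\Omega$. On a stratum $\Sigma$ we denote by $\Pi$ the projector on the tangent space ($\Pi=0$ at a vertex), and we put $\Lambda=I-\Pi$. A symmetric $j$-tensor $\Phi$ is *normal* if $\Lambda^{\otimes j}\Phi=\Phi$. On a face, $n$ is the outer normal, $\mathsf k=\nabla^s n$ the curvature tensor, and $\nu$ the outer conormal along its boundary.

DEFINITION 5. *Continuous densities: The interaction has continuous densities if there are normal tensors $\Phi_j(x,f)$ such that, for all $V$ and $U$,*

$$P_V(U)=\sum_{\Sigma}\sum_{j\ge0}\int_\Sigma\Phi_j(y,[V,y])\cdot\nabla^jU(y).\tag{2}$$

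*Here $\Sigma$ runs over the strata of $\partial V$, and integration over a vertex is evaluation. For each $V$ and $\Sigma$ we require the functions $(x,y)\mapsto\Phi_j(x,[V,y])$ to be continuous on $\Omega\times\Sigma$, bounded for $x$ in compact sets, and zero for large $j$.*

We call an expression of the type (2) *reduced*. We write $\Phi_j=G_j\,n^{\otimes j}$ on faces, $\Phi_j=H_j$ on edges and $\Phi_j=W_j$ at vertices. Then $F=G_0$ is the surface force, $G=G_1$ the double force, $\mathcal F=H_0$ the edge force, $H_1$ the edge double force and $W_0$ the vertex force.

*Remark.* Every interaction of the form (2) satisfies Definition 2. In [1] only $F$, $G$ and $\mathcal F$ are present, and Propositions 1 and 2 of that paper show that they are continuous densities in our sense.

## 3. Classification of Quasi-Balanced Interactions

### 3.1. Additivity

PROPOSITION 1. *Let $P$ be a quasi-balanced contact interaction, and let $a<t<b$ be regular levels for $V$. Then*

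$$P_{V[a,b]}=P_{V[a,t]}+P_{V[t,b]}.$$

*Proof.* Put $D_{a,b}=P_{V[a,b]}-P_{V[a,t]}-P_{V[t,b]}$. In the open half-space $\{x_i<t\}$ the first two domains coincide and the third is empty. Hence $D_{a,b}$ vanishes on test functions supported there. The same holds for $\{x_i>t\}$.

Take regular levels $a<a'<t<b'<b$. By locality, $D_{a,b}$ and $D_{a',b'}$ agree on test functions supported in $\{a'<x_i<b'\}$. These three open sets cover $\mathbb R^3$, and by Definition 2(i) we may suppose that $U$ has compact support. A partition of unity gives $D_{a,b}(U)=D_{a',b'}(U)$. By (1), the modulus of this number is at most $2K_U|V[a',b']|$, which tends to zero as $a',b'\to t$. □

### 3.2. Existence of the stress tensors

THEOREM 1. *A family $(P_V)$ is a quasi-balanced contact interaction if and only if there exist an integer $N$ and functions $A_\alpha\in L^\infty(\Omega)$, $|\alpha|\le N$, such that*

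$$P_V(U)=\int_V\sum_{|\alpha|\le N}A_\alpha\,\partial^\alpha U\,dx\tag{3}$$

*for every admissible $V$ and every $U$, and*

$$\sum_{|\alpha|\le N}(-\partial)^\alpha A_\alpha=0\quad\text{in }\mathcal D'(\Omega).\tag{4}$$

*The $A_\alpha$ are uniquely determined.*

*Proof.* Formula (3) implies locality and (1). Together with (4), it shows that $P_V$ is a distribution supported in $\partial V$. We prove the converse in three steps.

*Step 1: boxes.* Fix $U$. By Proposition 1, $Q\mapsto P_Q(U)$ is additive when a box $Q\subset\Omega$ is divided by a grid. Hence $1_Q\mapsto P_Q(U)$ defines a linear form on step functions, and by (1) its norm for $L^1(\Omega)$ is at most $K_U$. There is therefore a unique $LU\in L^\infty(\Omega)$ such that

$$P_Q(U)=\int_QLU\,dx\quad\text{for all boxes }Q\subset\Omega,$$

and $\|LU\|_\infty\le K_U$. The map $L$ is linear. It is also local: if $U=0$ on an open set, then $LU=0$ almost everywhere on that set, by Definition 2(i).

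*Step 2: general domains.* Put $R(V)=P_V(U)-\int_VLU$. This quantity is additive under cuts at regular levels, vanishes on boxes, and satisfies $|R(V)|\le2K_U|V|$.

Cut $V$ at regular levels of $x_1$ into slabs of thickness less than $\delta$. Cut each slab in the same way along $x_2$, and each resulting piece along $x_3$. The final pieces are of the form $V\cap Q$, where the boxes $Q$ have disjoint interiors and diameter less than $2\delta$. If $Q$ does not meet $\partial V$, the piece is $Q$ or is empty. Hence

$$|R(V)|\le2K_U\,\big|\{x:\operatorname{dist}(x,\partial V)\le2\delta\}\big|.$$

Since $|\partial V|=0$, letting $\delta\to0$ gives $R(V)=0$.

*Step 3: $L$ is a differential operator.* We follow Peetre [13]. We claim that each $x_0\in\overline\Omega$ is the centre of an open ball $B$ such that, for some integer $M$,

$$\|LU\|_\infty\le M\|U\|_{C^M}\qquad\text{for all }U\in C_c^\infty(B\setminus\{x_0\}).\tag{5}$$

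Otherwise we could choose inductively functions $U_k$, with disjoint compact supports avoiding $x_0$ and tending to $x_0$, such that $\|U_k\|_{C^k}\le2^{-k}$ and $\|LU_k\|_\infty\ge k$. The sum $U=\sum U_k$ is smooth and equals $U_k$ near the support of $U_k$. Locality would give $\|LU\|_\infty\ge k$ for every $k$, which is absurd.

Cover $\overline\Omega$ by finitely many such balls. Let $Z$ be the set of their centres and $M$ the largest of their integers. For $|\alpha|\le M$ define $A_\alpha\in L^\infty(\Omega)$ recursively by

$$\alpha!\,A_\alpha=L(x^\alpha)-\sum_{\beta<\alpha}A_\beta\,\partial^\beta x^\alpha.\tag{6}$$

The operator $L'=L-\sum A_\alpha\partial^\alpha$ is local, annihilates polynomials of degree at most $M$, and satisfies (5) with another multiplicative constant.

Fix $U$ and a compact set $X\subset\Omega\setminus Z$. For $y\in X$ let $U_y$ be $U$ minus its Taylor polynomial of degree $M$ at $y$. Take $\chi\in C^\infty_c(B_2(0))$ equal to $1$ on $B_1(0)$, and put $\chi_{y,r}(x)=\chi((x-y)/r)$. For small $r$, uniformly in $y\in X$, the support of $\chi_{y,r}$ lies in one of the punctured balls, and $\|\chi_{y,r}U_y\|_{C^M}=O(r)$. On $B_r(y)$ we have $L'U=L'(\chi_{y,r}U_y)$. Thus $\|L'U\|_{L^\infty(X)}=O(r)$, and so $L'U=0$.

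This proves (3), and (6) gives uniqueness. Finally, $\int LU=P_Q(U)=0$ whenever $U$ is supported in the interior of a box $Q\subset\Omega$. This is (4). □

We call *grade* of $P$ the least $N$ for which (3) holds, and from now on $N$ denotes the grade. By (4), $N=0$ only if $P=0$.

*Remark.* Locality cannot be omitted. The product of $|V|$ and the mean of $U$ on $\partial V$ satisfies all the other hypotheses and is not of the form (3).

*Remark.* The proof works in any dimension. It also applies if the right side of (1) is replaced by $\int_Vk_U$ with $k_U\in L^1(\Omega)$, and then gives $A_\alpha\in L^1(\Omega)$. In Step 1 one uses the duality of $L^1(k_U\,dx)$. In Step 3 one uses the $L^1$ norm and Taylor polynomials of degree $M+3$, and sums over $O(r^{-3})$ balls.

### 3.3. The contact power is a flux

The $A_\alpha$ need have neither derivatives nor traces, so (3) cannot simply be integrated by parts. We use an algebraic lemma instead. Let $\mathcal P_{r,s}$ be the space of polynomials in $(\eta,\xi)\in\mathbb R^3\times\mathbb R^3$ of degree at most $r$ in $\eta$ and at most $s$ in $\xi$.

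LEMMA 1. *Let $r,s\ge1$ and let $R\in\mathcal P_{r,s}$ vanish for $\xi=-\eta$. Then $R=(\eta+\xi)\cdot Q$, where the components of $Q$ can be chosen in $\mathcal P_{r-1,s}$, or alternatively in $\mathcal P_{r,s-1}$. If $R$ has total degree less than $r+s$, they can be chosen in $\mathcal P_{r-1,s-1}$.*

*Proof.* Put $\zeta=-\xi$. Then $R$ is a combination of differences of two of its monomials which become equal for $\zeta=\eta$. One passes from one such monomial to the other, inside $\mathcal P_{r,s}$, by two kinds of moves.

First we equalize the bidegrees by moves $\eta_im\leftrightarrow\zeta_im$. Each contributes $(\eta_i-\zeta_i)m$ with $m\in\mathcal P_{r-1,s-1}$. Then we use exchanges $\eta_i\zeta_jm\leftrightarrow\eta_j\zeta_im$, for which

$$\eta_i\zeta_j-\eta_j\zeta_i=(\eta_i-\zeta_i)\zeta_j-(\eta_j-\zeta_j)\zeta_i=(\eta_i-\zeta_i)\eta_j-(\eta_j-\zeta_j)\eta_i.$$

An exchange in bidegree $(r',s')$ thus contributes to $Q$ in bidegree $(r'-1,s')$ or $(r',s'-1)$, as we please. If $r'+s'<r+s$, one of the two choices lies in $\mathcal P_{r-1,s-1}$. □

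THEOREM 2. *Let $P$ be a quasi-balanced contact interaction of grade $N\ge1$. There exist continuous vector fields $C_\alpha$ on $\Omega$ such that $q(U)=\sum_{|\alpha|\le N}C_\alpha\partial^\alpha U$ satisfies $\operatorname{div}q(U)=LU$ and*

$$P_V(U)=\int_{\partial V}q(U)\cdot n\,ds\qquad\text{for all }V\text{ and }U.\tag{7}$$

*If the $A_\alpha$ with $|\alpha|=N$ are locally Hölder continuous, then $q$ can be chosen of order $N-1$.*

*Proof.* Let $B_\alpha$ be the convolution of $1_\Omega A_\alpha$ with the fundamental solution $c_N|x|^{2N-3}$ of $\Delta^N$. The derivatives of this kernel up to order $2N-1$ are locally integrable, so $B_\alpha\in C^{2N-1}$. By (4), the distribution $w=\sum(-\partial)^\alpha B_\alpha$ satisfies $\Delta^Nw=0$ in $\Omega$. It is therefore smooth there.

For a polynomial $R(\eta,\xi)$ and a distribution $B$, define $R[B,U]$ by replacing each monomial $\eta^\beta\xi^\gamma$ by $\partial^\beta B\,\partial^\gamma U$. Leibniz's rule reads $((\eta+\xi)\cdot Q)[B,U]=\operatorname{div}Q[B,U]$. Consider

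$$R_\alpha=|\eta|^{2N}\xi^\alpha-(-\xi\cdot\eta)^N(-\eta)^\alpha\in\mathcal P_{2N,N}.$$

This polynomial has total degree $2N+|\alpha|$ and vanishes for $\xi=-\eta$. Since $\Delta^NB_\alpha=A_\alpha$ and $\Delta^Nw=0$ in $\Omega$, we have

$$LU=\sum_\alpha R_\alpha[B_\alpha,U]-R_0[w,U].$$

By Lemma 1, write $R_\alpha=(\eta+\xi)\cdot Q_\alpha$ with $Q_\alpha$ in $\mathcal P_{2N-1,N}$. Then

$$q(U)=\sum_\alpha Q_\alpha[B_\alpha,U]-Q_0[w,U]$$

has continuous coefficients, and $\operatorname{div}q(U)=LU$. By mollification, the divergence theorem holds for a continuous field with bounded divergence. This gives (7).

Suppose now that the $A_\alpha$ with $|\alpha|=N$ are locally Hölder continuous. By interior Schauder regularity [15], the corresponding $B_\alpha$ belong to $C^{2N}(\Omega)$. We then choose $Q_\alpha$ in $\mathcal P_{2N,N-1}$ for $|\alpha|=N$, and in $\mathcal P_{2N-1,N-1}$ for $|\alpha|<N$. □

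*Remark.* In general the order $N$ cannot be lowered. If $q$ has order $N-1$ and continuous coefficients, then $\operatorname{div}q(U)=LU$ forces the leading coefficients of $L$ to be continuous. But $LU=a(x_2)\,\partial_1^NU$ satisfies (4) for every bounded measurable $a$.

## 4. Densities on Faces, Edges and Vertices

### 4.1. Reduced form of a smooth power

The following proposition is the integration by parts of [5]. We give its proof because we need the structure of the result.

PROPOSITION 2. *For each shape $f$ of codimension $c$ and each $j\ge0$ there is an operator with constant coefficients*

$$\mathcal D_{j,f}A=\sum_{|\beta|\le|\alpha|-c-j}\kappa^j_{\alpha\beta}(f)\,\partial^\beta A_\alpha\tag{8}$$

*with the following property. If the $A_\alpha$ are smooth and satisfy (4) near $V$, then the integral (3) has the reduced form (2) with $\Phi_j(\cdot,f)=\mathcal D_{j,f}A$. The normal tensors $\kappa^j_{\alpha\beta}([V,y])$ are smooth and bounded on each stratum, and*

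$$\kappa^j_{\alpha\beta}(\lambda f)=\lambda^{c+j+|\beta|-|\alpha|}\,\kappa^j_{\alpha\beta}(f).\tag{9}$$

*Moreover, on a given domain, a reduced form with continuous bounded densities is unique.*

*Proof.* Near a point of a stratum, tubular coordinates allow the normal derivatives of $U$ along that stratum to be prescribed arbitrarily. This gives uniqueness on the faces, then on the edges, then at the vertices.

For existence, regard the interior of $V$ as a stratum with $\Pi=I$. Consider a term $\int_\Sigma\theta\cdot\nabla^kU$ with $\theta$ symmetric. The tensor $\theta-\Lambda^{\otimes k}\theta$ is a sum of tensors having a tangential slot. Hence

$$\theta\cdot\nabla^kU=(\Lambda^{\otimes k}\theta)\cdot\nabla^kU+\sum_{|\gamma|=k-1}t_\gamma\cdot\nabla\partial^\gamma U,$$

where the $t_\gamma$ are tangent fields, linear in $\theta$ and polynomial in $\Pi$. We keep the first term and transform the others by

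$$\int_\Sigma t_\gamma\cdot\nabla\partial^\gamma U=-\int_\Sigma(\operatorname{div}_\Sigma t_\gamma)\,\partial^\gamma U+\int_{\partial\Sigma}(t_\gamma\cdot\nu)\,\partial^\gamma U.$$

Each step removes one derivative from $U$, and either differentiates the coefficient once or raises the codimension by one. The process therefore ends with densities of the form (8). Their coefficients are polynomials in the projectors and conormals of the adjacent strata and in the derivatives of these. The remaining volume term vanishes by (4). Formula (9) follows from a change of scale and uniqueness. □

We record two cases. On any face, the first step of the process gives

$$G_{N-1}=\sum_{|\alpha|=N}A_\alpha n^\alpha.\tag{10}$$

On the trihedron $\{x_1,x_2,x_3\le0\}$ we may apply, in each variable, the identity

$$\int_{-\infty}^0a\,u^{(m)}=\sum_{i=1}^m(-1)^{m-i}a^{(m-i)}(0)\,u^{(i-1)}(0)+(-1)^m\int_{-\infty}^0a^{(m)}u.\tag{11}$$

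For $\gamma\ne0$, let $\Sigma_\gamma$ be the stratum on which $x_i=0$ exactly when $\gamma_i>0$. Let $\gamma'$ be obtained by lowering each nonzero entry of $\gamma$ by one. By (11), the coefficient of $\partial^{\gamma'}U$ on $\Sigma_\gamma$ is

$$E_\gamma=\sum_\beta(-\partial)^\beta A_{\gamma+\beta}.\tag{12}$$

### 4.2. Representation of the densities

For a fixed shape, (8) makes sense in $\mathcal D'(\Omega)$ for the bounded stresses of Theorem 1.

THEOREM 3. *A quasi-balanced contact interaction has continuous densities if and only if all the distributions $\mathcal D_{j,f}A$ are continuous functions. In that case*

$$\Phi_j(\cdot,f)=\mathcal D_{j,f}A\qquad\text{for all }j\text{ and }f.\tag{13}$$

*Moreover there are finitely many continuous functions $S_1,\dots,S_m$ on $\Omega$ such that*

$$\Phi_j(x,f)=\sum_{k=1}^m\mu_{jk}(f)\,S_k(x),\tag{14}$$

*where the coefficients $\mu_{jk}(f)$ are the same for all interactions of grade $N$.*

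*Proof.* Suppose the densities are continuous. Given $x_0$ and $f$, choose $V$ with $[V,x_0]=f$. Let $\rho$ be any test function supported in a small ball about the origin, and put $A^\rho_\alpha(y)=\int\rho(z)A_\alpha(y+z)\,dz$. Computing $\int\rho(z)P_{V+z}(U(\cdot-z))\,dz$ by (3) and by (2), we find

$$\int_V\sum_\alpha A^\rho_\alpha\partial^\alpha U=\sum_{\Sigma,j}\int_\Sigma\Big(\int\rho(z)\,\Phi_j(y+z,[V,y])\,dz\Big)\cdot\nabla^jU(y).$$

The $A^\rho_\alpha$ are smooth and satisfy (4) near $V$. The right side is reduced, with continuous bounded densities. By Proposition 2, at $y=x_0$,

$$\int\rho(z)\,\Phi_j(x_0+z,f)\,dz=(\mathcal D_{j,f}A^\rho)(x_0)=\langle\mathcal D_{j,f}A,\rho(\cdot-x_0)\rangle.$$

As $\rho$ is arbitrary, (13) holds near $x_0$.

Now suppose that all the $\mathcal D_{j,f}A$ are continuous. The Cartesian components of the operators (8), with $|\alpha|\le N$, span a finite-dimensional space. Choose among them a basis $\mathcal D_1,\dots,\mathcal D_m$ and put $S_k=\mathcal D_kA$. Then $\mathcal D_{j,f}A$ has the form (14), and the $\mu_{jk}$ are linear in the $\kappa^j_{\alpha\beta}$. These functions thus have the regularity required in Definition 5. To obtain (2), apply Proposition 2 to mollifications of $A$ and pass to the limit; the mollified $S_k$ converge uniformly on $V$. □

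From now on, for an arbitrary quasi-balanced interaction, we take (13) as the definition of the densities. For each shape they are distributions in $x$. By Theorem 3 they are the usual densities whenever continuous ones exist.

### 4.3. A Cauchy theorem for every grade

THEOREM 4. *Let $P$ be a quasi-balanced interaction of grade $N\ge1$ with continuous densities. Then there exist continuous tensor fields $T_1,\dots,T_N$, with $T_k$ of order $k$, such that*

$$P_V(U)=\int_{\partial V}\sum_{k=1}^N(T_kn)\cdot\nabla^{k-1}U\,ds.\tag{15}$$

*The $A_\alpha$ with $|\alpha|=N$ are continuous. If $N\ge2$ they belong to $W^{1,s}_{\rm loc}(\Omega)$ for all $s<\infty$.*

*Proof.* By Theorem 3, the distributions $E_\gamma$ of (12) are continuous, in every orthonormal frame. For $|\gamma|=N$ we have $E_\gamma=A_\gamma$. If $N=1$, then (15) follows from (4) with $T_1=\sum_iA_{e_i}e_i$.

Let $N\ge2$. For $|\gamma|=N-1$ we obtain

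$$\sum_i\partial_iA_{\gamma+e_i}=A_\gamma-E_\gamma\in L^\infty_{\rm loc}(\Omega).\tag{16}$$

As $\gamma$ and the frame vary, the left sides span a finite-dimensional space of first order operators acting on $(A_\alpha)_{|\alpha|=N}$. We show that the symbol of this system is injective.

Let $\eta\ne0$, and let $p(\xi)=\sum p_\alpha\xi^\alpha$ be a form of degree $N$ such that $\sum_i\eta_ip_{\gamma+e_i}=0$ for all $\gamma$ and all frames. In a frame with $e_1$ parallel to $\eta$, this says that $p$ does not contain $\xi_1$. Hence $\eta\cdot\nabla p\equiv0$. In a frame with $e_3=n$, the equation for $\gamma=(0,0,N-1)$ reads

$$\eta\cdot\nabla p(n)-(N-1)(\eta\cdot n)\,p(n)=0.$$

So $p(n)=0$ whenever $\eta\cdot n\ne0$, and $p=0$.

We now use Calderón–Zygmund regularity [15]. If $\mathbb A$ is a homogeneous first order system with constant coefficients and injective symbol, and $\mathbb Au\in L^s_{\rm loc}$ with $1<s<\infty$, then $u\in W^{1,s}_{\rm loc}$. (The system $\mathbb A^*\mathbb A$ is elliptic and $\mathbb A^*\mathbb Au\in W^{-1,s}_{\rm loc}$.) Applied to (16), this gives the stated regularity. Taking $s>3$ shows that the leading coefficients are locally Hölder continuous. The last assertion of Theorem 2 then gives (15). □

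## 5. The Influence of Edge and Vertex Interactions

In this section $P$ is any quasi-balanced contact interaction, and $N$ is its grade. To say that a density vanishes means that it vanishes in $\Omega$ for every shape of the relevant codimension.

### 5.1. Reduction to constant coefficients

We call *principal forms* of $P$ the polynomials

$$p(\xi)=\sum_{|\alpha|=N}p_\alpha\xi^\alpha,\qquad p_\alpha=\int A_\alpha\varphi\,dx,\qquad\varphi\in C_c^\infty(\Omega).$$

If $P\neq0$, they are not all zero. If they all lie in a linear subspace, so does $\sum_{|\alpha|=N}A_\alpha(x)\xi^\alpha$ for almost every $x$. We denote by $\Phi^p_j(f)$ the densities of the interaction $\int_Vp(\partial)U$. They do not depend on $x$.

LEMMA 2. *Let $p$ be a principal form and $f$ a shape of codimension $c$. Suppose that $\Phi_j(\cdot,\lambda f)=0$ for all $\lambda\in(0,1]$, or that $\Phi_j(\cdot,\lambda f)$ is independent of $\lambda\in(0,1]$ and $N>c+j$. Then $\Phi^p_j(f)=0$.*

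*Proof.* By (8) and (9), $\lambda^{N-c-j}\langle\Phi_j(\cdot,\lambda f),\varphi\rangle$ tends to $\Phi_j^p(f)$ as $\lambda\to0$. □

LEMMA 3. *Let $p$ be a form of degree $N\ge2$. If $p_{N-1,1,0}=0$ in every orthonormal frame, then $p$ is constant on the unit sphere. If $N\ge3$ and $p_{kl0}=0$ for all $k,l\ge1$ in every orthonormal frame, then $p=0$.*

*Proof.* The coefficient $p_{N-1,1,0}$ is the derivative of $p$ at $e_1$ in the direction $e_2$. This gives the first claim. In the second case, the constant value $\sigma$ satisfies $\sigma=p((e_1+e_2)/\sqrt2)=2^{1-N/2}\sigma$, so $\sigma=0$. □

### 5.2. A trihedron with one curved face

Polyhedra do not suffice for our purpose. For instance, by (12), $\int_V\Delta^2U$ produces no force at the vertex of a right trihedron. We therefore bend one face. For a smooth function $h$ put

$$V_\varepsilon=\{x_1\le0,\ x_2\le0,\ x_3\le\varepsilon h(x_1,x_2)\}.$$

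We use only compactly supported $U$, so $V_\varepsilon$ may be truncated far away. We transport the densities $\Phi^p_j$ of $V_\varepsilon$ to the strata of $V_0$ by means of the map $x\mapsto x+\varepsilon he_3$. By the construction in Proposition 2 they are smooth in $\varepsilon$. A dot denotes their derivative at $\varepsilon=0$, and $S$ is the face $x_3=0$ of $V_0$.

LEMMA 4. *Let $p=\sum_jp^{(j)}(\xi_1,\xi_2)\,\xi_3^j$ be a form of degree $N\ge2$.*

(a) *On $S$, for $j\le N-2$,*

$$\dot G_j=p^{(j)}(-\partial_1,-\partial_2)h-\delta_{j,N-2}\,(N-1)\,p(e_3)\,\Delta h.$$

(b) *If $h=h(x_1)$ and $j\le N-3$, then on the edge $x_1=x_3=0$,*

$$\dot H_j\cdot e_1^{\otimes j}=(-1)^{N-1-j}\,p(e_1)\,h^{(N-1-j)}(0).$$

(c) *If $N\ge4$, then at the vertex,*

$$\dot W_0=(-1)^N\sum_{k,l\ge1}p_{kl0}\,\partial_1^{k-1}\partial_2^{l-1}h(0).$$

*Proof.* By (12), on a stratum $\Sigma$ of $V_0$ of codimension $c$, only the density of order $m=N-c$ can be nonzero. In particular $\dot\Phi_j$ is a normal tensor for $j<m$. Differentiating the reduced form of $\int_{V_\varepsilon}p(\partial)U$ gives

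$$\int_Sh\,p(\partial)U=\sum_\Sigma\sum_{j<m}\int_\Sigma\dot\Phi_j\cdot\nabla^jU+\sum_\Sigma R_\Sigma(U).\tag{17}$$

Here $R_\Sigma$ is absent if $m<0$. Otherwise, with $J$ the Jacobian of the transport on $\Sigma$,

$$R_\Sigma(U)=\int_\Sigma\Big\{(\dot\Phi_m+\dot J\Phi_m)\cdot\nabla^mU+h\,\Phi_m\cdot\nabla^m\partial_3U\Big\}.$$

Differentiating $\Phi_m=\Lambda^{\otimes m}\Phi_m$ shows that $\dot\Phi_m$ is a sum of tensors with at most one tangential slot. So each term of $R_\Sigma$ contains at least $m-1$ derivatives of $U$ normal to $\Sigma$. It contains at least $m$ if the normal space does not vary with $\varepsilon$. The strata of $V_0$ are flat, so these derivatives survive when the tangential ones are integrated by parts. In reduced form, therefore:

- the $R_\Sigma$ of the faces contribute only to orders $\ge N-2$;
- those of the edges and of the vertex contribute only to orders $\ge N-3$;
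- that of an edge which keeps its direction contributes only to orders $\ge N-2$.

If $N\ge4$, no $R_\Sigma$ contributes to order zero. By uniqueness, $\dot W_0$ is the vertex force of the left side of (17). Formula (11), in the variables $x_1$ and $x_2$, gives (c).

In case (b) the edge stays parallel to $e_2$. Near one of its points, no $R_\Sigma$ contributes to orders $\le N-3$. On the left side of (17), only $p(e_1)\,h\,\partial_1^NU$ produces the derivative $\partial_1^jU$ on this edge, and (11) gives (b).

On $S$ we have $\Phi_{N-1}=p(n)\,n^{\otimes(N-1)}$ by (10), and $\dot n=-\nabla h$. The only term of $R_S$ with fewer than $N-1$ normal derivatives is thus

$$-(N-1)\,p(e_3)\int_S\nabla h\cdot\nabla\partial_3^{N-2}U.$$

For $U$ supported near a point of $S$, we integrate this term and the left side of (17) by parts. This gives (a). □

PROPOSITION 3. *For $j\ge1$, $H_j$ vanishes if and only if $N\le j+1$. If $H_0$ vanishes, then either $N\le1$, or $N=2$ and all principal forms are multiples of $|\xi|^2$.*

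*Proof.* If $N\le j+1$, the sum (8) for $H_j$ is empty. Conversely, let $j\ge0$, let $H_j$ vanish and let $N\ge j+2$. By Lemma 2, $H^p_j=0$ for every principal form $p$.

If $N\ge j+3$, Lemma 4(b) gives $p(e_1)=0$ in every frame, so $p=0$. If $N=j+2$, formula (12) gives $p_{kl0}=0$ for $k,l\ge1$ in every frame. By Lemma 3, either $p=0$, or $N=2$ and $p$ is a multiple of $|\xi|^2$. Since the principal forms are not all zero, the result follows. □

### 5.3. Noll theorem and its converse

When $N\le2$ we write $LU=C:\nabla^2U+b\cdot\nabla U+A_0U$, with $C$ symmetric. For smooth coefficients the reduction gives Germain's formula $F=(b-\operatorname{div}C)\cdot n-\nabla^s\cdot(\Pi Cn)$. Expanding the surface divergence, we find that the operators (8) are

$$G=n\cdot Cn,\qquad\mathcal F=\nu_1\cdot Cn_1+\nu_2\cdot Cn_2,\tag{18}$$

$$F=(b-2\operatorname{div}C)\cdot n+n\cdot(\partial_nC)n-C:\mathsf k+(n\cdot Cn)\operatorname{tr}\mathsf k.\tag{19}$$

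The indices $1,2$ refer to the two faces meeting at the edge. All other densities are zero.

THEOREM 5. *The following statements are equivalent:*

(i) *the edge force $\mathcal F$ vanishes;*

(ii) *the surface force $F$ depends on the shape only through the normal;*

(iii) *$N\le2$ and $C=gI$ for a scalar field $g$.*

*In that case all edge and vertex densities vanish. If the densities are continuous, then $g$ and $T=b-\nabla g$ are continuous, and*

$$P_V(U)=\int_{\partial V}\Big(U\,T\cdot n+g\,\frac{\partial U}{\partial n}\Big)ds.$$

*Proof.* Under (iii), formulas (18) and (19) become $G=g$, $\mathcal F=0$ and $F=(b-\nabla g)\cdot n$. This gives (i), (ii) and the last assertions. Proposition 3 shows that (i) implies (iii).

Assume (ii). If $N\le1$, then (iii) holds with $g=0$, so let $N\ge2$. By Lemma 2, $G_0^p=0$ for every principal form $p$. If $N\ge3$, Lemma 4(a) gives $p(\xi_1,\xi_2,0)=0$ in every frame. All principal forms then vanish, which is impossible. If $N=2$, it gives $p(e_1)=p(e_3)$ in every frame. Any two unit vectors have a common perpendicular, so $p$ is a multiple of $|\xi|^2$. □

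*Remark.* For media already known to be of second gradient, the equivalence of (i) and (iii) is in [1, Section 4.5, Remark 3] and in [16]. Theorem 5 settles the question of [12] for every grade. It is enough to exclude edge forces: nothing need be assumed on vertices or on higher order edge actions.

### 5.4. Edge double forces and second gradient media

THEOREM 6. *The following statements are equivalent:*

(i) *the edge double force $H_1$ vanishes;*

(ii) *the double force $G$ depends on the shape only through the normal;*

(iii) *the surface force $F$ depends on the shape only through the normal and the curvature tensor;*

(iv) *$N\le2$.*

*Proof.* Proposition 3 gives the equivalence of (i) and (iv). By (18) and (19), (iv) implies (ii) and (iii). Now let $N\ge3$. We show that each of (ii) and (iii) forces every principal form $p$ to vanish, which is impossible.

Assume (iii). Fix $y\in S$ and take $h=(x_1-y_1)^N$. The shape $[V_\varepsilon,y]$ and all its dilates have normal $e_3$ and zero curvature. Lemma 2 gives $G^p_0([V_\varepsilon,y])=0$, and Lemma 4(a) gives $p(e_1)=0$. The frame is arbitrary, so $p=0$.

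Assume (ii). By Lemma 2, $G_1^p=0$. If $N=3$, Lemma 4(a) gives $p_{201}=2p_{003}$ in every frame. The function $\psi(t)=p(e_1\sin t+e_3\cos t)$ then satisfies

$$\psi''(0)=2p_{201}-3p_{003}=\psi(0).$$

Rotating the frame about $e_2$, we get $\psi''=\psi$ everywhere. Since $\psi$ is periodic it vanishes, and so $p=0$.

If $N\ge4$, Lemma 4(a) gives $p_{N-1,0,1}=0$ in every frame. By Lemma 3, either $p=0$, or $N=2k$ and $p$ is a nonzero multiple of $|\xi|^{2k}$. To exclude the second case, take for $V$ the cylinder $r\le1$ about the $x_3$-axis. Take $U=u(r)\phi(x_3)$, where $u=r-1$ near $r=1$, $u=0$ near $r=0$, and $\phi$ is a test function of integral one. On $\partial V$ the only nonzero normal derivative of $U$ is the first. So $G_1^p=0$ would imply $\int_V\Delta^kU=0$. However, with $\Delta_2$ the plane Laplacian,

$$\int_V\Delta^kU=2\pi\,\partial_r\Delta_2^{k-1}r\,\Big|_{r=1}\ne0,$$

because $\Delta_2r^a=a^2r^{a-2}$ and all the exponents that occur are odd. □

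We can now remove the $C^1$ hypothesis from Theorems 8 and 9 of [1].

THEOREM 7. *Let $P$ have continuous densities, and let $H_1$ vanish. Then $F$, $G$ and $\mathcal F$ are the only densities that can be nonzero. There exist a continuous vector field $T$ and a continuous tensor field $\hat C$, not necessarily symmetric, such that*

$$G=n\cdot\hat Cn,\qquad\mathcal F=\nu_1\cdot\hat Cn_1+\nu_2\cdot\hat Cn_2,\qquad F=T\cdot n-\nabla^s\cdot(\Pi\hat Cn).\tag{20}$$

*On every face the surface divergence, taken in the sense of distributions, is a continuous function.*

*Proof.* By Theorem 6, $N\le2$, so (18) holds. Theorem 4 gives continuous fields $T$ and $\hat C$ such that

$$P_V(U)=\int_{\partial V}\big(U\,T\cdot n+\nabla U\cdot\hat Cn\big)\,ds.\tag{21}$$

Comparing second order terms in $\operatorname{div}q(U)=LU$ shows that $C$ is the symmetric part of $\hat C$. The tensors $n\otimes n$ and $\nu_1\otimes n_1+\nu_2\otimes n_2$ are symmetric, so (18) gives the first two formulas.

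Now take $U$ supported near a point of a face, with $\partial U/\partial n=0$ on that face. Then (2) and (21) give $\int FU=\int(U\,T\cdot n+\nabla^sU\cdot\hat Cn)$. This is the third formula. □

EXAMPLE. The $C^1$ hypothesis does not follow from the others, and without it the skew part of $\hat C$ is needed. Let $\Omega$ be the ball $|x|<1/4$, let $e$ be a unit vector, and put

$$\ell=\log\log\frac1{|x|},\qquad M=e\otimes x+x\otimes e-6(e\cdot x)I,\qquad Y=e\otimes x-x\otimes e.$$

Then $\operatorname{div}M=-2e$, $\operatorname{div}Y=2e$, and $n\cdot(\partial_nM)n=-4\,e\cdot n$. Take

$$C=\ell M,\qquad b=\operatorname{div}\big(\ell(M+Y)\big)=(M+Y)\nabla\ell,\qquad A_0=0.$$

These fields are continuous, since $|x|\,|\nabla\ell|\to0$ at the origin. They satisfy (4), since $Y$ is skew. In the first two terms of (19) the multiples of $\ell$ cancel. The densities are therefore polynomials in $n$, $\nu$ and $\mathsf k$ with uniformly continuous coefficients.

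By Theorems 1 and 3 they define a quasi-balanced interaction, which satisfies the regularity assumptions of [1, Section 2]. Yet $C$ is not Lipschitz. If we insist on $\hat C=C$, as in the normalization (16) of [1], then (20) forces $T=b-\operatorname{div}C=Y\nabla\ell+2\ell e$ away from the origin, and this field is unbounded.

### 5.5. Media without vertex forces

THEOREM 8. *The vertex force $W_0$ vanishes if and only if $N\le3$ and there is a bounded vector field $v$ such that*

$$\sum_{|\alpha|=3}A_\alpha(x)\,\xi^\alpha=|\xi|^2\,v(x)\cdot\xi\qquad\text{for almost every }x.\tag{22}$$

*In that case all the $W_j$ vanish.*

*Proof.* Suppose $N\le3$. By (8), $W_j=0$ for $j\ge1$, and $W_0$ involves only the undifferentiated $A_\alpha$ with $|\alpha|=3$. To show that (22) implies $W_0=0$, it is therefore enough to treat $LU=\Delta(v\cdot\nabla U)$ with $v$ constant. Then $P_V(U)=\int_{\partial V}n\cdot(\nabla^2U)v$. On a face $\Sigma$, split $v=(v\cdot n)n+\Pi v$ and use $\nabla^s\cdot(\Pi v)=-(v\cdot n)\operatorname{tr}\mathsf k$. The divergence theorem turns the contribution of $\Sigma$ into

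$$\int_\Sigma\Big\{(v\cdot n)\frac{\partial^2U}{\partial n^2}+(v\cdot n)\operatorname{tr}\mathsf k\,\frac{\partial U}{\partial n}-(\mathsf kv)\cdot\nabla^sU\Big\}+\int_{\partial\Sigma}(v\cdot\nu)\,n\cdot\nabla U.\tag{23}$$

The line integral is already reduced, because $n$ is normal to the edge. The term in $\nabla^sU$ yields only a surface force and an edge force. No vertex term appears.

Conversely, let $W_0$ vanish. If $N\le2$, then (22) holds with $v=0$, so let $N\ge3$. By Lemma 2, $W^p_0=0$ for every principal form $p$. If $N\ge4$, Lemma 4(c) gives $p_{kl0}=0$ for $k,l\ge1$ in every frame. By Lemma 3 all principal forms vanish, which is impossible.

So $N=3$. The cubic forms $p$ with $W^p_0=0$ make up a rotation-invariant subspace. By the first part it contains the forms $|\xi|^2v\cdot\xi$. By (12) it does not contain $\xi_1\xi_2\xi_3$. The quotient of the cubic forms by the forms $|\xi|^2v\cdot\xi$ is isomorphic to the space of spherical harmonics of degree three, which is irreducible under rotations. The subspace therefore consists exactly of the forms $|\xi|^2v\cdot\xi$, and (22) follows. □

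*Remark.* It was suggested in [1, Section 5] that the dependence of the double force on the normal alone comes from the absence of vertex forces. That absence is not sufficient. For a vector velocity $\mathbf U$, consider

$$P_V(\mathbf U)=\int_{\partial V}\frac{\partial}{\partial n}(\operatorname{div}\mathbf U)\,ds=\int_V\Delta\operatorname{div}\mathbf U\,dx.$$

This interaction is quasi-balanced and isotropic, and it vanishes on rigid motions. It has no vertex force on any domain. By (23), its double force is $(\operatorname{tr}\mathsf k)\,n$, which depends on the curvature. By Theorem 6, the exact condition is $H_1=0$.

## 6. Conclusions

A linear and local contact interaction is quasi-balanced exactly when it comes from a continuum of finite grade with bounded stresses. Additivity, finite order and the flux form of the power are all consequences. The absence of a single kind of concentrated action then determines the class of the medium:

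| Vanishing density | Equivalent condition on the stresses |
|---|---|
| edge force $H_0$ | $N\le2$, with second order part $g\,\Delta U$ |
| edge double force $H_1$ | $N\le2$ |
| $H_j$, for one $j\ge1$ | $N\le j+1$ |
| vertex force $W_0$ | $N\le3$, with third order part $v\cdot\nabla\Delta U$ |

The first line is also equivalent to the Cauchy postulate.

Two limitations remain. The identification of the densities at each point uses the continuity hypothesis of [1]; without it, the table concerns the distributions (13). Also, the bound (1) excludes power concentrated on surfaces or lines. We have not studied quasi-balance with respect to singular measures, which is the setting of [10] and [11].

## References

1. dell'Isola, F. and Seppecher, P., 'Edge contact forces and quasi-balanced power', *Meccanica*, **32** (1997) 33–52; arXiv:1007.1450.
2. Germain, P., 'La méthode des puissances virtuelles en mécanique des milieux continus. Première partie: théorie du second gradient', *J. Mécanique*, **12** (1973) 235–274.
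3. Noll, W., 'The foundations of classical mechanics in the light of recent advances in continuum mechanics', in *The Axiomatic Method*, North-Holland, Amsterdam, 1959, 266–281.
4. Noll, W. and Virga, E.G., 'On edge interactions and surface tension', *Arch. Rational Mech. Anal.*, **111** (1990) 1–31.
5. dell'Isola, F., Seppecher, P. and Madeo, A., 'How contact interactions may depend on the shape of Cauchy cuts in N-th gradient continua: approach "à la D'Alembert"', *Z. Angew. Math. Phys.*, **63** (2012) 1119–1141.
6. dell'Isola, F., Madeo, A. and Seppecher, P., 'Cauchy tetrahedron argument applied to higher contact interactions', *Arch. Rational Mech. Anal.*, **219** (2016) 1305–1341.
7. dell'Isola, F., Seppecher, P. and Della Corte, A., 'The postulations á la D'Alembert and á la Cauchy for higher gradient continuum theories are equivalent: a review of existing results', *Proc. R. Soc. A*, **471** (2015) 20150415.
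8. Gurtin, M.E. and Martins, L.C., 'Cauchy's theorem in classical physics', *Arch. Rational Mech. Anal.*, **60** (1976) 305–324.
9. Šilhavý, M., 'The existence of the flux vector and the divergence theorem for general Cauchy fluxes', *Arch. Rational Mech. Anal.*, **90** (1985) 195–212.
10. Degiovanni, M., Marzocchi, A. and Musesti, A., 'Edge-force densities and second-order powers', *Ann. Mat. Pura Appl.*, **185** (2006) 81–103.
11. Degiovanni, M., Marzocchi, A. and Musesti, A., 'Virtual powers on diffused subbodies and normal traces of tensor-valued measures', *Quaderni di Matematica*, **20** (2007).
12. Rodriguez, C. and dell'Isola, F., 'Balance laws versus the Principle of Virtual Work and the limited scope of Noll's theorem', arXiv:2603.00327 (2026).
13. Peetre, J., 'Une caractérisation abstraite des opérateurs différentiels', *Math. Scand.*, **7** (1959) 211–218; rectification, **8** (1960) 116–120.
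14. Dunn, J.E. and Serrin, J., 'On the thermomechanics of interstitial working', *Arch. Rational Mech. Anal.*, **88** (1985) 95–133.
15. Morrey, C.B., *Multiple Integrals in the Calculus of Variations*, Springer, Berlin, 1966, Chapter 6.
16. Podio-Guidugli, P. and Vianello, M., 'Hypertractions and hyperstresses convey the same mechanical information', *Continuum Mech. Thermodyn.*, **22** (2010) 163–176.
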